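\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Card}{Card}

\title{A short proof of the Kaneko--Kawashima bound\\
for the digit exchanges of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Kaneko and Kawashima showed that an algebraic number of degree $D$ over
$\Q(\beta)$ which satisfies a divisibility condition has
$\gg (N/\log N)^{1/D}$ digit exchanges among its first $N$ digits in a
quasi-Pisot or quasi-Salem base $\beta$. We give a self-contained proof of
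about one page, with effective constants. It uses the pigeonhole principle
once and takes the norm of one algebraic integer.

The proof allows arbitrary finite digit sets in $\Z[\beta]$, and so covers
further rotational beta expansions. A few more lines remove the logarithm
when the base is a quasi-Pisot number.
\end{abstract}

\section{Introduction}

Fix a real base $\beta>1$. The $\beta$-expansion of R\'enyi \cite{Re} is the
representation $\xi=\sum_{n\ge1}t_n\beta^{-n}$ of a number $\xi\in[0,1)$ whose
digits $t_n\in\Z\cap[0,\beta)$ are chosen greedily. When $\beta$ is an integer
and $\xi$ is an algebraic irrational number, a conjecture of Borel \cite{Bo}
predicts that this expansion is normal. In particular, a positive proportion
of the indices $n$ should be \emph{digit exchanges}, that is, should satisfy
$t_n\ne t_{n+1}$. The known lower bounds are much smaller. Many of them hold
when $\beta$ is a Pisot or Salem number, that is, a real algebraic integer
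greater than $1$ whose other conjugates lie in the closed unit disc. The Pisot
numbers are those for which they lie in the open disc.

Our notation is as follows. We write $\N$ for the set of positive integers and
$\Card$ for cardinality. Both $A\ll B$ and $B\gg A$ mean that $|A|\le CB$ for a
positive constant $C$. For sequences $\mathbf t=(t_n)$ and $\mathbf s=(s_n)$,
digit exchanges and nonzero digits are counted by
\begin{align*}
\gamma(\mathbf t;N)&:=\Card\{n\mid 1\le n\le N,\ t_n\ne t_{n+1}\},\\
\lambda(\mathbf s;N)&:=\Card\{n\mid 0\le n<N,\ s_n\ne0\}.
\end{align*}

Suppose that $\mathbf t$ is the expansion of an algebraic number in a Pisot or
Salem base and has infinitely many digit exchanges. Bugeaud \cite{Bu} obtained
\[
\gamma(\mathbf t;N)\gg(\log N)^{3/2}(\log\log N)^{-1/2}
\]
for large $N$. For nonzero digits one can reach a power of $N$, because the
powers of a sparse series are still fairly sparse. In integer bases this idea
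was used by Erd\H os \cite{Er} and by Bailey, Borwein, Crandall and Pomerance
\cite{BBCP}. Kaneko carried it over to Pisot and Salem bases. We quote his
result for comparison only.

\begin{theorem}[{\cite[Theorem 2.2]{K3}}]\label{thm:known}
Suppose that $\beta$ is a Pisot or Salem number and that $\mathbf s$ is a
bounded sequence of nonnegative integers, infinitely many of them positive. If
$\sum_n s_n\beta^{-n}$ has degree $D$ over $\Q(\beta)$, then
$\lambda(\mathbf s;N)\gg(N/\log N)^{1/D}$ for large $N$, with effective
constants.
\end{theorem}

Kaneko, Suzuki and Tachiya \cite{KST} recently obtained a bound of the same
order when the digits are nonnegative algebraic integers of $\Q(\beta)$.
Neither result applies to digit exchanges, since the differences $t_{n+1}-t_n$
take both signs. In integer bases, Kaneko \cite{K1,K2} proved
$\gamma(\mathbf t;N)\gg N^{1/D}$ under an arithmetic condition on the minimal
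polynomial. Under a condition of this kind, Kaneko and Kawashima \cite{KK}
proved $\gamma(\mathbf t;N)\gg(N/\log N)^{1/D}$ for a class of real and complex
bases which includes all Pisot and Salem numbers.

The purpose of this article is to simplify the proof of this last theorem. The
argument of \cite{KK}, the only one we know of, expands the powers of an
infinite series and counts the tails of the resulting series which exceed a
fixed threshold. The count is bounded above by a mean value estimate. It is
bounded below by combining a Liouville inequality with a recurrence for the
tails, inside each gap of a $(D-1)$-fold sumset. This requires the nonzero
coefficients of the $D$-th power to stay away from $0$, so the digits are
confined to $\Z$ or to an imaginary quadratic field.

We truncate the series before substituting it into its equation. This gives a
very small finite sum, which we cut at the longest gap between its exponents
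in $[0,N]$. The norm of the first piece then yields the theorem. The threshold,
the two estimates for the count, the recurrence and the restriction on the
digits are no longer needed.

The individual devices are not new. Multiplication by $\beta-1$, the
nonvanishing argument and the use of the norm are taken from \cite{KK}. A
closely related norm estimate is \cite[Lemma 1]{KST}. Gaps in the powers of a
sparse series are exploited in \cite{Er,Kn,BBCP}, and cutting a sparse
polynomial at a long gap is the idea behind the gap theorems of Cucker, Koiran
and Smale \cite{CKS} and of Lenstra \cite{Le}. Our observation is that one such
cut suffices here.

Section 2 contains the statements, and Section 3 applies them to negative and
complex bases. The proofs, in Section 4, use no result from the literature.

\section{Main results}

Following \cite{KK}, consider an algebraic integer $\beta\in\C$ with
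$|\beta|>1$ whose conjugates other than $\beta$ and $\overline\beta$ all have
modulus at most $1$. It is called a \emph{quasi-Pisot number} if these moduli
are all less than $1$, and a \emph{quasi-Salem number} otherwise.

\begin{theorem}\label{thm:exchange}
Suppose that $\beta$ is a quasi-Pisot or quasi-Salem number, that
$S\subset\Z[\beta]$ is finite, and that $D\ge1$ and $R\ge0$ are integers. Take
a sequence $\mathbf t=(t_n)_{n\ge1-R}$ in $S$ and put
$\xi=\sum_{n\ge1-R}t_n\beta^{-n}$. Suppose that
$\pi,A_0,\ldots,A_D\in\Z[\beta]$, with $\pi\ne0$, satisfy
\begin{itemize}
\item[\rm(i)] $\sum_{k=0}^DA_k\xi^k=0$,
\item[\rm(ii)] $(\beta-1)^{D-k}A_k/\pi\in\Z[\beta]$ for $1\le k\le D$,
\item[\rm(iii)] $(\beta-1)^D\beta^nA_0/\pi\notin\Z[\beta]$ for every $n\in\N$.
\end{itemize}
Then
\[
\gamma(\mathbf t;N)\ge C_1\left(\frac N{\log N}\right)^{1/D}
\qquad(N\ge C_2),
\]
where $C_1,C_2>0$ can be computed effectively from
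$\beta,S,R,\pi,A_0,\ldots,A_D$.
\end{theorem}

As in \cite{KK}, this is deduced from a statement on nonzero digits.

\begin{theorem}\label{thm:nonzero}
With $\beta$, $S$ and $D$ as above, take a sequence $\mathbf s=(s_n)_{n\ge0}$
in $S$. Suppose that $\eta=\sum_{n\ge0}s_n\beta^{-n}$ is a zero of
$P(X)=\sum_{k=0}^DB_kX^k$, where $B_1,\ldots,B_D\in\Z[\beta]$,
$B_0\in\Q(\beta)$ and
\begin{equation}\label{eq:B0}
B_0\beta^n\notin\Z[\beta]\qquad\text{for every }n\in\N.
\end{equation}
Then
\[
\lambda(\mathbf s;N)\ge C_3\left(\frac N{\log N}\right)^{1/D}
\qquad(N\ge C_4),
\]
where $C_3,C_4>0$ can be computed effectively from $\beta,S,B_0,\ldots,B_D$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.4 of \cite{KK}, respectively. There
it is also required that $D$ be the degree of $\xi$ (resp.\ $\eta$) over
$\Q(\beta)$, and that $S$ lie in $\Z$ or in an imaginary quadratic subfield of
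$\Q(\beta)$.
\end{remark}

For quasi-Pisot bases we obtain the order of magnitude found in \cite{K1,K2}
for integer bases.

\begin{theorem}\label{thm:pisot}
If $\beta$ is a quasi-Pisot number, then Theorems \ref{thm:exchange} and
\ref{thm:nonzero} hold with $N^{1/D}$ in place of $(N/\log N)^{1/D}$.
\end{theorem}

\begin{example}[{cf.\ \cite[Example 2.5]{KK}}]\label{ex:root}
Choose a prime $p$ which does not divide the norm of $\beta(\beta-1)$ from
$\Q(\beta)$ to $\Q$. Then $\xi=p^{-1/D}$ satisfies (i)--(iii) with $\pi=p$ and
$\sum_kA_kX^k=pX^D-1$. Indeed, (i) and (ii) are immediate, and (iii) holds
because the norm of $(\beta-1)^D\beta^n/p$ is not an integer.
\end{example}

\section{Application to negative and rotational bases}

The expansions in a negative base $-\beta$ studied by Ito and Sadahiro
\cite{IS} have bounded integer digits. If $\beta$ is a Pisot number, then
$-\beta$ is a quasi-Pisot number. Hence, if the prime $p$ does not divide the
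norm of $\beta(\beta+1)$, then Example \ref{ex:root} and Theorem
\ref{thm:pisot} give $\gamma(\mathbf t;N)\gg N^{1/D}$ for the
$(-\beta)$-expansion $\mathbf t$ of $p^{-1/D}$ and large $N$.

We turn to the rotational beta expansion of Akiyama and Caalim \cite{AC}, in the
form used in \cite{KK}. Take a nonreal $\beta$ with $|\beta|>1$ and a basis
$\tau_1,\tau_2$ of $\C$ over $\R$, and put
\[
F=\{x\tau_1+y\tau_2\mid -1/2\le x,y<1/2\}.
\]
Given $\xi\in\C$, choose $R\ge0$ with $z_{-R}:=\beta^{-R}\xi\in F$. For $n>-R$,
the digit $t_n$ is the element of $\Z\tau_1+\Z\tau_2$ for which
$z_n:=\beta z_{n-1}-t_n$ lies in $F$. Only finitely many digits are possible,
and $\xi=\sum_{n\ge1-R}t_n\beta^{-n}$. Our hypothesis on the digit set
therefore holds whenever $\tau_1,\tau_2\in\Z[\beta]$.

\begin{example}
Take for $\beta$ a nonreal zero of $X^3+X+1$, and $(\tau_1,\tau_2)=(1,\beta)$.
The real zero $\beta'$ lies in $(-1,0)$ and $|\beta|^2=-1/\beta'$, so $\beta$
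is a quasi-Pisot number. The identity
$\beta(x+y\beta)=-|\beta|^2y+(x-\beta'y)\beta$ shows that the digit set has
nonreal elements. As a cubic field has no quadratic subfield, this digit set is
not covered by \cite{KK}. The norm of $\beta(\beta-1)$ is $3$, so we may take
$p=D=2$ in Example \ref{ex:root}. Thus the expansion $\mathbf t$ of $1/\sqrt2$
satisfies $\gamma(\mathbf t;N)\gg\sqrt N$ for large $N$.
\end{example}

\section{Proof of main results}

\subsection{Reduction to nonzero digits}\label{sec:reduction}

In the setting of Theorem \ref{thm:exchange}, put
\[
s_0=t_1+(\beta-1)\sum_{n=1-R}^{0}t_n\beta^{-n},\qquad
s_n=t_{n+1}-t_n\quad(n\ge1).
\]
The $s_n$ lie in a finite subset of $\Z[\beta]$ determined by $\beta$, $S$ and
$R$, and $\eta:=\sum_{n\ge0}s_n\beta^{-n}$ equals $(\beta-1)\xi$. With
$B_k=(\beta-1)^{D-k}A_k/\pi$, conditions (i)--(iii) become the hypotheses of
Theorem \ref{thm:nonzero}. Since
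$\gamma(\mathbf t;N)\ge\lambda(\mathbf s;N)-1$, it remains to prove that
theorem.

\subsection{Preliminaries: truncation of the series}\label{sec:truncation}

From now on, implied constants can be computed effectively from
$\beta,S,B_0,\ldots,B_D$. Fix an integer $N\ge2$ and write
\[
\lambda=\lambda(\mathbf s;N),\qquad
\eta_N=\sum_{0\le n<N}s_n\beta^{-n},\qquad
M=1+\lambda+\cdots+\lambda^D\le(\lambda+1)^D.
\]
We have $\eta,\eta_N\ll1$ and $\eta_N-\eta\ll|\beta|^{-N}$, so that
\begin{equation}\label{eq:small}
P(\eta_N)=P(\eta_N)-P(\eta)\ll|\beta|^{-N}.
\end{equation}
The sum $\eta_N$ has $\lambda$ nonzero terms. Multiplying out its powers,
without collecting like terms, gives
\[
P(\eta_N)=\sum_{j=1}^Mc_j\beta^{-m_j}.
\]
Here $(c_1,m_1)=(B_0,0)$, and every other pair $(c_j,m_j)$ has the form
$(B_ks_{n_1}\cdots s_{n_k},\,n_1+\cdots+n_k)$ with $1\le k\le D$. Thus
$c_j\in\Z[\beta]$ for $j\ge2$. All the $c_j$ belong to a finite set which
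depends only on $S$ and the $B_k$, so their conjugates are $\ll1$.

For an integer $a$ with $0\le a<N$, we cut this sum at $a$:
\begin{equation}\label{eq:cut}
Y_a:=\sum_{m_j\le a}c_j\beta^{a-m_j}
=\beta^aP(\eta_N)-\sum_{m_j>a}c_j\beta^{a-m_j}.
\end{equation}
The first expression shows that $Y_a\in B_0\beta^a+\Z[\beta]$. Hence $Y_a\ne0$
by \eqref{eq:B0}, which holds for $n=0$ because it holds for $n=1$. Fix
$J\in\N$ with $JB_0\in\Z[\beta]$. Then $JY_a$ is a nonzero algebraic integer,
and therefore
\begin{equation}\label{eq:norm}
\prod_\sigma|\sigma(JY_a)|\ge1,
\end{equation}
where $\sigma$ runs over the $d=[\Q(\beta):\Q]$ embeddings of $\Q(\beta)$ in
$\C$.

\subsection{Completion of the proof of Theorems \ref{thm:exchange} and
\ref{thm:nonzero}}

The exponents $m_j$ smaller than $N$, one of which is $0$, divide $[0,N]$ into
at most $M$ intervals. Let $[a,b]$ be a longest one. Then $b-a\ge N/M$, and
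$m_j>a$ implies $m_j\ge b$. By \eqref{eq:small} and the second expression in
\eqref{eq:cut},
\[
|Y_a|\ll|\beta|^{a-N}+M|\beta|^{a-b}\ll M|\beta|^{-N/M}.
\]
Every embedding $\sigma$ other than the identity satisfies
$|\sigma(Y_a)|\ll M$. Indeed, either $\sigma$ is complex conjugation and
$|\sigma(Y_a)|=|Y_a|$, or $|\sigma(\beta)|\le1$ and the first expression in
\eqref{eq:cut} gives the bound. So \eqref{eq:norm} yields
\[
1\ll M^d|\beta|^{-N/M}.
\]
Taking logarithms and using $M\le(N+1)^D$, we find $N/M\ll\log N$. Hence
\[
(\lambda+1)^D\ge M\gg\frac N{\log N}.
\]
The right-hand side tends to infinity, so $\lambda\gg(N/\log N)^{1/D}$ for all
$N$ beyond an effective bound. This proves Theorem \ref{thm:nonzero}, and with
it Theorem \ref{thm:exchange}. \qed

\subsection{Proof of Theorem \ref{thm:pisot}}

We keep the notation of Section \ref{sec:truncation} and sum over all the cuts.
Such averaging appears in \cite{BBCP} and \cite[Lemma 4.2]{KK}; here it is
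applied to all the conjugates together.

Let $\theta<1$ be the largest of $|\beta|^{-1}$ and the moduli of the
conjugates of $\beta$ other than $\beta$ and $\overline\beta$. For every
$\sigma$ and $0\le a<N$ we have
\[
|\sigma(Y_a)|\ll\theta^{N-a}+\sum_{j=1}^M\theta^{|a-m_j|}.
\]
If $\sigma(\beta)\in\{\beta,\overline\beta\}$, this follows from
\eqref{eq:small} and the second expression in \eqref{eq:cut}. Otherwise it
follows from the first expression. By \eqref{eq:norm}, for each $a$ there is a
$\sigma$ with $|\sigma(Y_a)|\ge1/J$. Summing over $a$, we get
\[
\frac NJ\ll\frac1{1-\theta}+\frac{2M}{1-\theta}\ll(\lambda+1)^D.
\]
Thus $\lambda\gg N^{1/D}$ for all $N$ beyond an effective bound. Section
\ref{sec:reduction} transfers this estimate to digit exchanges. \qed

\end{document}
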